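\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

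\begin{document}
\title{Tempered fundamental solutions of second order operators on two-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any simply connected two-step nilpotent Lie group, let $L$ be a formally selfadjoint left-invariant second order operator of any signature, and let $D$ be a polynomial in $L$ and the central derivatives. We prove an analogue of the H\"ormander--\L ojasiewicz theorem for $D$. If the structure constants and the coefficients are algebraic numbers, or more generally lie in a Diophantine field, then $D$ has a tempered fundamental solution if and only if it is surjective on $\cS'(G)$, if and only if it is injective on $\cS(G)$. This is decided by an explicit non-resonance condition, and for homogeneous $D$ it is equivalent to local solvability. For such data all left-invariant pseudo-Riemannian Laplacians, and the heat, Schr\"odinger and wave operators of every $L$, have tempered fundamental solutions. The hypothesis on the field is sharp: over every other field the conclusion fails for some ultra-hyperbolic operator.
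\\
{\bf keywords:} ultra-hyperbolic operator, division of distributions, local solvability, quadratic Hamiltonian
\\
{\bf MSC 2020:} primary: 35A08, secondary: 22E25, 46F10, 14P10
\end{abstract}

\section{Introduction}

By the division theorem of H\"ormander and \L ojasiewicz \cite{Ho,Lo}, every non-zero differential operator with constant coefficients has a tempered fundamental solution. How much of this survives for left-invariant operators on a nilpotent Lie group $G$ is an old problem (cf.\ \cite{Co,CR,Fo1,Ra,RT}). A basic test case is the {\it ultra-hyperbolic operator}
\begin{equation}\label{eq:Delta}
\Delta=\tau_1X_1^2+\ldots+\tau_nX_n^2,\qquad \tau_j=\pm1,
\end{equation}
where $X_1,\ldots,X_n$ span the first layer of a two-step nilpotent Lie algebra.

Fundamental solutions of operators of this kind on the Heisenberg group were constructed in \cite{CS,MR1,Tie}. W.~Bauer, A.~Froehly and I.~Markina \cite{BFM} treated the operator $\Delta_{r,s}$ on the pseudo $H$-type group $G_{r,s}$, $s>0$. They found explicit tempered fundamental solutions for $r=0$. For $r>0$ they found a Schwartz function in the kernel, which rules out even local solvability. Their formulas use the Clifford relations of these groups.

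On general two-step groups the {\it local} theory is due to D.~M\"uller and F.~Ricci. In \cite{MR2} they characterized the locally solvable homogeneous second order operators with real principal part, and in \cite{MR3} they studied non-homogeneous ones; see also the survey \cite{Mu3}. Local solvability does not, however, settle the tempered problem. L.~Corwin \cite{Co} gave a representation-theoretic necessary condition for a tempered fundamental solution on a special class of groups, which is sufficient on the Heisenberg group. He asked whether solvable homogeneous operators always have such a solution, and D.~M\"uller \cite{Mu2} gave a counterexample.

We address three problems:
\begin{itemize}
\item[(a)] Decide, on an arbitrary two-step group, whether $\Delta$ has a tempered fundamental solution, and whether $\Delta u=f$ can be solved in $\cS'(G)$ for all $f\in\cS'(G)$.
\item[(b)] Do the same for non-homogeneous operators and for polynomials in a second order operator.
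\item[(c)] Find out why local solvability and tempered solvability can differ.
\end{itemize}

Let $L$ be a formally selfadjoint left-invariant operator of order at most two, and let $D\neq0$ be a complex polynomial in $L$ and the central derivatives. Assume that the structure constants and the coefficients lie in a {\it Diophantine field} (Definition \ref{def:dioph}). This holds for all algebraic data and for almost all real data. Our main result, Theorem \ref{th:main}, states that
\begin{align*}
D \text{ has a tempered fundamental solution}
&\iff D\cS'(G)=\cS'(G)\\
&\iff D\text{ is injective on }\cS(G),
\end{align*}
and that these properties hold exactly when an explicit {\it resonance set} has empty interior. For homogeneous $D$ they are equivalent to local solvability (Theorem \ref{th:local}). Thus the dichotomy of \cite{BFM} holds on every two-step group with such data, and Corwin's question has a positive answer in this class. Theorem \ref{th:sharp} shows that the Diophantine fields are precisely the fields over which this is true, so the reason asked for in (c) is arithmetic. We do not give a criterion for an individual operator with non-Diophantine data, apart from Remark \ref{rem:free}.

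A Fourier transform along the center turns $L$ into a polynomial family $H(\eta)$ of quadratic Hamiltonians. To solve in $\cS'$ one needs estimates at {\it every} $\eta$, including the points where frequencies collide, vanish or leave the imaginary axis. Our strategy avoids any description of these bifurcations. We first show that pointwise estimates suffice, provided that their constants are semi-algebraic functions; the constants need not be locally bounded. This step is modelled on H\"ormander's induction in \cite{Ho}. Pointwise estimates are then proved along generic lines through a point. On such lines a variant of the reduction process of perturbation theory \cite[Chapter II]{Ka} splits $H$ into harmonic oscillators and a commuting remainder with hyperbolic or nilpotent leading term. The quantum numbers of the oscillators are treated as additional real variables. Arithmetic enters only once, to show that a semi-algebraic function grows at most polynomially on the integer lattice. The use of the metaplectic group in solvability problems goes back to \cite{MR1}.

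\medskip
Sections \ref{s:groups} and \ref{s:quad} introduce the operators and the resonance set. Section \ref{s:global} contains the passage from pointwise to global estimates, which is applied to hyperbolic and nilpotent Hamiltonians in Section \ref{s:unstable}. The normal form along lines is derived in Section \ref{s:normal}, and the main theorem is proved in Section \ref{s:main}.

In Section \ref{s:uh} we evaluate the criterion for ultra-hyperbolic and related operators. Section \ref{s:local} deals with local solvability and with the sharpness of the arithmetic hypothesis. The appendix collects what we need from real algebraic geometry.

\section{Two-step groups and Diophantine fields}\label{s:groups}

Let $\mathcal N=V\oplus Z$ be a real Lie algebra such that $Z$ is central and contains $[\mathcal N,\mathcal N]$. Fix bases $X_1,\ldots,X_n$ of $V$ and $Z_1,\ldots,Z_d$ of $Z$, where $n,d\geq1$, and write
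\[
[X_j,X_k]=\sum_{l=1}^d c_{jk}^lZ_l,\qquad \Omega(\eta):=\Big(\sum_{l=1}^d c_{jk}^l\eta_l\Big)_{j,k},\qquad \eta\in\RR^d .
\]
In exponential coordinates $(x,z)$ on the simply connected group $G\cong\RR^{n+d}$ of $\mathcal N$ we have $Z_l=\partial_{z_l}$ and $X_k=\partial_{x_k}+\frac12\sum_{j,l}c_{jk}^lx_j\partial_{z_l}$. With $T:=(-iZ_1,\ldots,-iZ_d)$ we consider
\begin{equation}\label{eq:D}
L=-\sum_{j,k=1}^na_{jk}(T)X_jX_k-i\sum_{j=1}^nb_j(T)X_j+c(T),\qquad D=p(T,L).
\end{equation}
Here $a_{jk}=a_{kj}$, $b_j$ and $c$ are real polynomials of any degree, and $p=p(\eta,s)$ is a non-zero complex polynomial. Every formally selfadjoint left-invariant operator of order at most two has the form $L$.

Let $\FF$ be a subfield of $\RR$. We say that $D$ is {\it defined over $\FF$} if $\FF$ contains the $c_{jk}^l$ and the real and imaginary parts of the coefficients of $a_{jk},b_j,c,p$.

\begin{definition}\label{def:dioph}
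The field $\FF$ is {\it Diophantine} if for every $N$ and every $\theta\in\FF^N$ there is an $M$ such that
\[
|\theta\cdot l|\geq(2+|l|)^{-M}\qquad\text{for all } l\in\ZZ^N \text{ with }\theta\cdot l\neq0 .
\]
\end{definition}

\begin{example}
The field of real algebraic numbers is Diophantine, because a non-zero algebraic integer has norm of modulus at least one.
\end{example}

\begin{example}
The field $\mathbb Q(a_1,\ldots,a_N)$ is Diophantine for almost every $a\in\RR^N$. Indeed, let $f\neq0$ be an integer polynomial of degree at most $q$. By the Remez inequality, the set $\{|f|<\varepsilon\}$ meets a fixed cube in measure $O(\varepsilon^{1/q})$, uniformly in $f$. Now apply the Borel--Cantelli lemma and clear denominators.
\end{example}

The Fourier transform $z\mapsto\eta$ turns $-iX_j$ into the Weyl quantization $\pi_j^w$ of the $j$-th component of $\pi:=\xi-\frac12\Omega(\eta)x$. Hence it turns $D$ into the operator $p(\eta,H(\eta)^w)$ on $\cS(\RR^d_\eta\times\RR^n_x)$, where
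\begin{equation}\label{eq:H}
H(\eta)=\sum_{j,k} a_{jk}(\eta)\pi_j\pi_k+\sum_j b_j(\eta)\pi_j+c(\eta).
\end{equation}

\section{Quadratic Hamiltonians}\label{s:quad}

We write $\jb y:=1+|y|$. Let $e_k$, $k\in\NN_0^n$, be the Hermite basis of $L^2(\RR^n)$. On $\cS(\RR^n)$ we use the norms
\[
\|f\|_m^2:=\sum_k\jb k^m|(f,e_k)|^2,\qquad m\in\NN_0 .
\]
The norm $\|f\|_m$ is equivalent to $\sum_{|\alpha|+|\beta|\leq m}\|x^\alpha\partial^\beta f\|_0$. We denote by $\cW_m$ the complex span of the operators $x^\alpha\partial^\beta$ with $|\alpha|+|\beta|\le m$.

Let $\fq=\fq_n$ be the Lie algebra of real polynomials of degree at most two in $(x,\xi)\in\RR^{2n}$, with
\[
(\ad h)u=\{h,u\}=\partial_\xi h\cdot\partial_xu-\partial_xh\cdot\partial_\xi u .
\]
Let $\fh\subset\fq$ be the Heisenberg algebra of affine functions. For $h\in\fq$ and any polynomial $u$ one has $[h^w,u^w]=-i\{h,u\}^w$.

Let $\Gamma$ be the group of affine symplectic maps of $\RR^{2n}$. We recall some properties of the extended metaplectic representation \cite[Chapters 2 and 4]{Fo2}. For $g\in\Gamma$ there is a unitary operator $U_g$ with $U_g^{-1}u^wU_g=(u\circ g)^w$ for all polynomials $u$. Consequently
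\begin{equation}\label{eq:U1}
\|U_g^{\pm1}f\|_m\leq C_m\jb g^{2m}\|f\|_m .
\end{equation}
Suppose that $g(y)$ depends smoothly on a point $y$ of a simply connected open subset of $\RR^e$. Then $U(y)=U_{g(y)}$ can be chosen, as the product of a Heisenberg translation and a metaplectic operator, to act smoothly on $\cS(\RR^n)$, and
\begin{equation}\label{eq:U2}
\partial_{y_j}U=iU\beta_j^w .
\end{equation}
Here the coefficients of $\beta_j\in\fq$ are polynomials in the entries of $g$ and $\partial_{y_j}g$.

Let $\fa\subset\fq$ consist of the functions $a=c+\sum_{j=1}^n\mu_j(x_j^2+\xi_j^2)$ with $c,\mu_j\in\RR$. Then
\[
a^we_k=E_k(a)e_k,\qquad E_k(a):=c+\sum_{j=1}^n\mu_j(2k_j+1).
\]

\begin{definition}
An element $h\in\fq$ is {\it of compact type} if $h\circ g\in\fa$ for some $g\in\Gamma$. It is {\it hyperbolic} if $\ad h|_{\fh}$ has an eigenvalue outside $i\RR$, and {\it nilpotent} if $\ad h|_{\fh}$ is nilpotent. We call $h$ {\it unstable} if it is hyperbolic, or if it is nilpotent and non-constant.
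\end{definition}

\begin{lemma}\label{lem:linalg}
Let $h\in\fq$.
\begin{itemize}
\item[(1)] $h$ is of compact type if and only if its Hamiltonian flow is bounded in $\Gamma$, that is, if and only if $\ad h|_\fh$ is semisimple with spectrum in $i\RR$.
\item[(2)] Commuting elements of compact type are mapped into $\fa$ by a common $g\in\Gamma$.
\item[(3)] If $h$ is not hyperbolic, there is an $h_s$ of compact type such that $h-h_s$ is nilpotent and $\ad h_s$ is the semisimple part of $\ad h$ on $\fq$. In particular, every element of $\fq$ which commutes with $h$ commutes with $h_s$.
\end{itemize}
\end{lemma}
\begin{proof}
Elements of $\fa$ have bounded flows. Conversely, the closure of the group generated by commuting bounded flows is a torus in $\Gamma$. It fixes the barycenter of an orbit, so it is conjugate to a torus in the linear symplectic group, and hence to a subgroup of the diagonal torus of $U(n)$. The Hamiltonians whose flows lie in that torus are the elements of $\fa$. This proves (1) and (2).

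The map $h\mapsto\ad h|_\fh$ has kernel $\RR$, and its range consists of all derivations of $\fh$ which annihilate $1$. Thus the semisimple part of $\ad h|_\fh$ equals $\ad h_s|_\fh$ for some $h_s$, which is of compact type by (1). By the Leibniz rule, $\ad h_s$ is semisimple and $\ad(h-h_s)$ is nilpotent on $\fq$. The bracket $\{h_s,h\}$ acts trivially on $\fh$ and so is constant. Therefore $(\ad h_s)^2h=0$, and semisimplicity gives $\{h_s,h\}=0$. This proves (3).
\end{proof}

\begin{definition}
Let $H:\RR^d\to\fq$ be a polynomial map and $p\in\CC[\eta,s]$. The {\it resonance set} is
\[
\cR:=\big\{\eta\in\RR^d:\ H(\eta)\text{ is of compact type and }p(\eta,E)=0\text{ for an eigenvalue $E$ of }H(\eta)^w\big\}.
\]
The resonance set of $D$ is the one formed with \eqref{eq:H}.
\end{definition}

The eigenvalues in question are the numbers $E_k(H(\eta)\circ g)$, $k\in\NN_0^n$, where $H(\eta)\circ g\in\fa$. They can be computed by finite-dimensional linear algebra.

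\section{From pointwise to global estimates}\label{s:global}

In this section and the next two, $\FF$ is an arbitrary subfield of $\RR$. Semi-algebraic sets and functions, Nash functions and cells are always defined over $\FF$ (see the appendix). We use the following convention:
\begin{quote}
$C(\kappa)$, $C(\kappa,y)$, etc.\ denote finite non-negative {\it semi-algebraic} functions of the displayed variables. They need not be locally bounded and may change from line to line. The integers $M$ and $N$ do not depend on these variables.
\end{quote}

We regard $\varphi\in\cS(\RR^e\times\RR^n)$ as a function of $y\in\RR^e$ with values in $\cS(\RR^n)$ and put
\[
|\varphi|_{y,m}:=\sum_{|\alpha|\leq m}\|\partial_y^\alpha\varphi(y)\|_m,\qquad \|\varphi\|_{(m)}:=\sup_y\,\jb y^m|\varphi|_{y,m}.
\]
The norms $\|\cdot\|_{(m)}$ define the Schwartz topology. A {\it semi-algebraic family} consists of operators $P_\kappa(y)\in\cW_q$, with $q$ fixed and $\kappa$ in a semi-algebraic set $\mathcal K$, whose coefficients are semi-algebraic in $(\kappa,y)$ and smooth in $y\in\RR^e$. It acts by $(P_\kappa\varphi)(y)=P_\kappa(y)\varphi(y)$, so it commutes with multiplication by functions of $y$. Each $y$-derivative of a coefficient is bounded by some $C(\kappa)\jb y^N$, as one sees by applying Lemma \ref{lem:app}\,(1) to its supremum over $|y|\leq s$.

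\begin{proposition}\label{prop:global}
Let $P_\kappa$ be a semi-algebraic family. Suppose that for every $m$ there are $M$ and $C(\kappa,y)$ such that
\begin{equation}\label{eq:pointwise}
|\varphi|_{y,m}\leq C(\kappa,y)\|P_\kappa\varphi\|_{(M)}
\end{equation}
for all $\kappa$, $y$ and $\varphi\in\cS(\RR^e\times\RR^n)$. Then for every $m$ there are $M$ and $C(\kappa)$ such that
\begin{equation}\label{eq:global}
\|\varphi\|_{(m)}\leq C(\kappa)\|P_\kappa\varphi\|_{(M)} .
\end{equation}
\end{proposition}
\begin{proof}
Fix $\chi\in C_0^\infty(\RR^e)$, supported in the unit ball and equal to $1$ near $0$. Let $S\subset\mathcal K\times\RR^e$ be semi-algebraic with closed fibers $S_\kappa$. We claim that for every $m$ there is an estimate
\begin{equation}\label{eq:claim}
|\varphi|_{y,m}\leq C(\kappa)\jb y^M\|P_\kappa\varphi\|_{(M)},\qquad y\in S_\kappa .
\end{equation}
Taking $S_\kappa=\RR^e$ and replacing $\varphi$ by $\chi(\cdot-y)\varphi$, we then obtain \eqref{eq:global} with $2M+m$ in place of $M$.

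We prove the claim by induction on $\max_\kappa\dim S_\kappa$, starting with the empty set. Fix $m$, and take $M\geq m$ and $C(\kappa,y)$ from \eqref{eq:pointwise}. Let $S'_\kappa$ be the set of points of $S_\kappa$ near which $C(\kappa,\cdot)|_{S_\kappa}$ is unbounded. These sets are closed and are the fibers of a semi-algebraic set $S'$. If $S_\kappa$ is split into finitely many pieces on which $C(\kappa,\cdot)$ is continuous, as in (S2), then $S'_\kappa$ lies in the union of their frontiers. So the induction hypothesis applies to $S'$.

Put $\rho=\rho(\kappa,y):=\min\{1,\operatorname{dist}(y,S'_\kappa)\}$. For $s\geq1$ the set $\{y\in S_\kappa:\jb y\leq s\rho\}$ is compact and disjoint from $S_\kappa'$, so the supremum of $C(\kappa,\cdot)$ over it is finite. Lemma \ref{lem:app}\,(1), applied to this supremum, gives
\begin{equation}\label{eq:loj}
|\psi|_{y,m}\leq C(\kappa)\jb y^N\rho^{-N}\|P_\kappa\psi\|_{(M)},\qquad y\in S_\kappa\setminus S'_\kappa,
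\end{equation}
for all Schwartz functions $\psi$. This proves \eqref{eq:claim} where $\rho=1$, and the induction hypothesis proves it where $\rho=0$.

Let $0<\rho<1$ and choose $y'\in S'_\kappa$ with $|y-y'|=\rho$. Put $J:=M+N+1$, let $\varphi_0$ be the Taylor polynomial of $\varphi$ at $y'$ of degree $J-1$, and define
\[
\psi:=\chi\Big(\frac{\cdot-y}{\rho}\Big)(\varphi-\varphi_0),\qquad v:=P_\kappa(\varphi-\varphi_0).
\]
The derivatives of $v$ of order less than $J$ vanish at $y'$. By Taylor's formula and the Leibniz rule,
\begin{align*}
\|P_\kappa\psi\|_{(M)}&\leq C\jb y^M\rho^{J-M}\sup_{|y''-y'|\leq2}|v|_{y'',J}\\
&\leq C(\kappa)\jb y^{N'}\rho^{N}\big(\|P_\kappa\varphi\|_{(J)}+|\varphi|_{y',J+q}\big).
\end{align*}
We insert this into \eqref{eq:loj}, and the powers of $\rho$ cancel. Moreover $|\varphi|_{y,m}\leq|\psi|_{y,m}+C|\varphi|_{y',J}$. Since $|\varphi|_{y',J+q}$ is controlled by the induction hypothesis, \eqref{eq:claim} follows.
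\end{proof}

Order the multi-indices first by length and then lexicographically. This order $\prec$ is compatible with addition, and each multi-index has finitely many predecessors. The {\it leading coefficient} of a Taylor series is its first non-zero coefficient.

\begin{corollary}\label{cor:leading}
Let $P_\kappa$ be a semi-algebraic family whose order of vanishing at $y$ is bounded uniformly in $(\kappa,y)$. Let $R(\kappa,y)\in\cW_q$ be its leading coefficient at $y$. Suppose that for every $m$ there is an estimate
\[
\|f\|_m\leq C(\kappa,y)\|R(\kappa,y)f\|_M,\qquad f\in\cS(\RR^n).
\]
Then \eqref{eq:global} holds.
\end{corollary}
\begin{proof}
Denote Taylor coefficients at $y$ by multi-index subscripts, and let $R=P_\beta$. Then
\[
(P_\kappa\varphi)_{\alpha+\beta}=R\varphi_\alpha+\sum_{\alpha'+\beta'=\alpha+\beta,\ \alpha'\prec\alpha}P_{\beta'}\varphi_{\alpha'} .
\]
Only finitely many $\beta$ occur. Induction on $\alpha$ therefore gives, for all $m$, estimates $\|\varphi_\alpha\|_m\leq C(\kappa,y)|P_\kappa\varphi|_{y,M}$. Now apply Proposition \ref{prop:global}.
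\end{proof}

\section{Unstable Hamiltonians}\label{s:unstable}

\begin{lemma}\label{lem:hyp}
For every $m$ there is a $C(h)$ such that $\|f\|_m\leq C(h)\|(h^w-z)f\|_{m+1}$ for all hyperbolic $h\in\fq$, all $z\in\CC$ and all $f\in\cS(\RR^n)$.
\end{lemma}
\begin{proof}
Put $v:=(h^w-z)f$. The derivation $\Theta:=[h^w,\cdot\,]$ preserves each space $\cW_j$. Say that $W$ has {\it weight} $\omega$ if it is annihilated by a power of $\Theta-\omega$. Weights add under products, and $W^*$ has weight $-\overline\omega$. We have
\[
(h^w-z-\omega)Wf=Wv+\big((\Theta-\omega)W\big)f ,
\]
and $\|(h^w-\zeta)u\|_0\geq|\im\zeta|\,\|u\|_0$ because $h^w$ is symmetric. If $W\in\cW_{m+1}$ has weight $\omega$ and $|\im(z+\omega)|\geq a>0$, iteration gives
\begin{equation}\label{eq:weight}
\|Wf\|_0\leq\sum_{0\le j<\dim\cW_{m+1}}a^{-j-1}\big\|\big((\Theta-\omega)^jW\big)v\big\|_0 .
\end{equation}

As $h$ is hyperbolic, there is a non-zero $\ell\in\cW_1$ of non-real weight $\omega_0$. Put $a:=|\im\omega_0|/2$. Since $\ell$ is not a scalar, there is a weight vector $\ell'\in\cW_1$ with $[\ell,\ell']=1$, and its weight must be $-\omega_0$.

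Let $W$ run through a basis of $\cW_m$ consisting of weight vectors, and let $\omega$ be the weight of $W$. If $|\im(z+\omega)|\geq a$, we use \eqref{eq:weight}. Otherwise \eqref{eq:weight} applies to each of $\ell W$, $\ell^*W$, $\ell'W$ and $\ell'^*W$, and we use
\[
\|Wf\|_0^2=(\ell'Wf,\ell^*Wf)-(\ell Wf,\ell'^*Wf).
\]
This gives $\|f\|_m\leq C\|v\|_{m+1}$, where $C$ is bounded by a polynomial in $1/a$ and the norms of $h$, $\ell$, $\ell'$, the matrix of the basis and its inverse. By (S1) all of these can be chosen semi-algebraically in $h$.
\end{proof}

\begin{lemma}\label{lem:nil}
For every $m$ there are $M$ and $C(h,z)$ such that $\|f\|_m\leq C(h,z)\|(h^w-z)f\|_M$ for all nilpotent $h\in\fq_n$ and $z\in\CC$ with $h-z\not\equiv0$, and all $f\in\cS(\RR^n)$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $n=0$ the operator is a non-zero number. Let $n\geq1$. Since $\ad h$ is nilpotent on $\fh/\RR$, there is a non-constant $\ell\in\fh$ with $\{h,\ell\}=\epsilon\in\{0,1\}$. Choose $\ell$, and $g\in\Gamma$ with $\ell\circ g=x_1$, semi-algebraically in $h$. By \eqref{eq:U1} we may replace $h$ by $h\circ g$. Then
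\[
h=\epsilon\xi_1+b(x_1),\qquad b(y)=b_0+yb_1+y^2b_2 ,
\]
where $b_0\in\fq_{n-1}$ is nilpotent, $b_1\in\fq_{n-1}$ is affine and $b_2$ is constant.

Let $\epsilon=0$. We regard $h^w-z$ as the family $b(y)^w-z$, with $y=x_1$ and $\kappa=(h,z)$. It vanishes to order at most two. Its leading coefficient at any point has the form $\tilde h^w-\tilde z\neq0$ with $\tilde h\in\fq_{n-1}$ nilpotent. The assertion follows from the induction hypothesis and Corollary \ref{cor:leading}.

Let $\epsilon=1$. The Hamilton equations of $b(y)$, with time $y$, have the form $\dot w=Sw+v_0+yv_1$ with a constant nilpotent matrix $S$. Their solution map $g(y)$ is therefore a polynomial of bounded degree in $y$ and the coefficients of $h$. With a suitable choice of phase, $U(y)=U_{g(y)}$ solves $i\partial_yU=b(y)^wU$. Put $(\mathcal Uf)(y):=U(y)f(y)$. Then
\[
(h^w-z)\,\mathcal U=\mathcal U\,(\xi_1^w-z).
\]
The differential equation and \eqref{eq:U1} give $\|\mathcal U^{\pm1}f\|_m\leq C\jb h^M\|f\|_M$. A Fourier transform in $x_1$ turns $\xi_1$ into $x_1$, and we are back in the case $\epsilon=0$.
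\end{proof}

Combining these lemmas with Section \ref{s:global} we obtain a division theorem with parameters.

\begin{proposition}\label{prop:unstable}
Let $B:\RR^e\to\fq$ be a Nash map with unstable values. Let $r(k,y;s)$ be a polynomial in $k\in\RR^n$ and $s$ whose coefficients are complex Nash functions of $y\in\RR^e$. Put $R_k(y):=r(k,y;B(y)^w)$. Then for every $m$ there are $M$ and $C(k)$ such that
\[
\|\varphi\|_{(m)}\leq C(k)\|R_k\varphi\|_{(M)},\qquad\varphi\in\cS(\RR^e\times\RR^n),
\]
for all $k\in\RR^n$ with $r(k,\cdot\,;\cdot)\not\equiv0$.
\end{proposition}
\begin{proof}
The coefficients of the powers of $s$ in $r(k,\cdot\,;s)$ lie in a fixed finite-dimensional space of Nash functions. By Lemma \ref{lem:app}\,(3), the order of vanishing of $r(k,\cdot\,;s)$ at $y$ is uniformly bounded. Let $r_\beta(s)\neq0$ be its leading coefficient. The Taylor coefficients of $R_k$ at $y$ which precede $\beta$ vanish, and the one with index $\beta$ is $r_\beta(B(y)^w)$.

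Factor $r_\beta(s)=a\prod_j(s-z_j)$, with $a\neq0$ and the $z_j$ chosen semi-algebraically in $(k,y)$. Lemma \ref{lem:hyp} or Lemma \ref{lem:nil} applies to each factor. This verifies the hypothesis of Corollary \ref{cor:leading}.
\end{proof}

\section{A normal form along lines}\label{s:normal}

A {\it flat} is a subspace of $\fa$ defined by some, possibly none, of the equations $\mu_j=0$, $\mu_j=\pm\mu_l$. There are finitely many flats, and the smallest one consists of the constants. The action of $\fa$ on $\fq\otimes\CC$ is diagonal in the monomials in $x_j\pm i\xi_j$, with eigenvalues $0$, $\pm2i\mu_j$ and $2i(\pm\mu_j\pm\mu_l)$. Hence a subset of $\fa$ has the same centralizer in $\fq$ as the smallest flat containing it.

For a cell $Y$, let $\mathcal A(Y)$ be the ring of germs along $Y\times\{0\}$ of real analytic functions on $Y\times\RR$ all of whose Taylor coefficients in the last variable $t$ are Nash functions on $Y$. To {\it subdivide} $Y$ means to replace it by finitely many disjoint cells which are open in $Y$ and whose union has a complement of lower dimension. By (S2), any semi-algebraic function on $Y$ becomes a Nash function after subdivision.

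\begin{proposition}\label{prop:normal}
Let $H(y,t)\in\fq$ have coefficients in $\mathcal A(Y)$. After subdivision there are, on each cell, a flat $\ft$ and maps $g(y,t)\in\Gamma$ and $A(y,t)\in\ft$ such that one of the following holds:
\begin{itemize}
\item[\rm(I)] $H\circ g=A$.
\item[\rm(II)] $H\circ g=A+t^\gamma B$, where $\gamma\in\NN_0$, $B(y,t)\in\fq$ commutes with $\ft$, and $B(y,0)$ is unstable for every $y$.
\end{itemize}
The entries of $g$, $A$ and $B$ belong to the ring $\mathcal A$ of the cell.
\end{proposition}
\begin{proof}
Suppose that $H$ takes its values in the centralizer $\fm$ of a flat $\ft$. At the start this holds with $\ft=\RR$. We show that either (I) or (II) is reached, or $\ft$ can be replaced by a flat of larger dimension. The latter can happen at most $n$ times.

If $H$ takes its values in $\ft$, we have (I). Otherwise fix a rational complement of $\ft$ in $\fm$. Write $H=A+t^\gamma B$, with $A$ in $\ft$, $B$ in the complement and $B_0:=B(\cdot,0)\not\equiv0$. After subdivision $B_0(y)\notin\ft$ for all $y$, and $B_0$ is hyperbolic everywhere or nowhere. In the first case we have (II).

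In the second case let $B_s(y)$ be the element attached to $B_0(y)$ by Lemma \ref{lem:linalg}\,(3). It lies in $\fm$. After subdivision it is a Nash function of $y$, and it lies in $\ft$ everywhere or nowhere. If it lies in $\ft$, then $B_0-B_s$ is nilpotent and non-constant, and $H=(A+t^\gamma B_s)+t^\gamma(B-B_s)$ has the form (II).

Now let $B_s(y)\notin\ft$. The space $\fm$ is the direct sum of the kernel and the range of $\ad B_s(y)|_\fm$. Let $\Lambda_y$ be the projection onto the range; after subdivision it is Nash in $y$. The element $B_0(y)$ lies in the kernel, and $\ad B_0(y)$ is invertible on the range. Consider the following equation for $X\in\fm$:
\[
\Lambda_y\,e^{\ad\Lambda_yX}B(y,t)+(1-\Lambda_y)X=0 .
\]
It holds for $t=0$, $X=0$, and there its differential $X\mapsto\{\Lambda_yX,B_0(y)\}+(1-\Lambda_y)X$ is invertible. By the implicit function theorem it has a unique analytic solution $X(y,t)$ near $Y\times\{0\}$ with $X(y,0)=0$. Differentiating the equation repeatedly at $t=0$ shows that the Taylor coefficients of $X$ are Nash functions. The two summands lie in complementary subspaces, so both vanish. Thus $e^{\ad X}B$ commutes with $B_s(y)$.

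Let $g_1(y,t)$ be the Hamiltonian flow of $X(y,t)$ at time one. Its entries lie in $\mathcal A$ because $X(y,0)=0$. Since $X$ commutes with $\ft$, we have $H\circ g_1=A+t^\gamma e^{\ad X}B$, and this commutes with $\ft+\RR B_s(y)$.

By Lemma \ref{lem:linalg}\,(2) and (S1) there is a semi-algebraic $g_2(y)\in\Gamma$ with $(\ft+\RR B_s(y))\circ g_2(y)\subset\fa$. After subdivision $g_2$ is Nash, and the smallest flat $\ft'$ containing this subspace does not depend on $y$. Then $\dim\ft'>\dim\ft$, and $H\circ g_1\circ g_2$ takes its values in the centralizer of $\ft'$.
\end{proof}

\section{The fundamental solution of $D$}\label{s:main}

We first prove the division theorem for an arbitrary polynomial family of quadratic Hamiltonians.

\begin{theorem}\label{th:division}
Let $H:\RR^d\to\fq_n$ be a polynomial map and let $0\ne p\in\CC[\eta,s]$, both defined over a Diophantine field $\FF$. For $P:=p(\eta,H(\eta)^w)$ the following are equivalent:
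\begin{itemize}
\item[\rm(i)] The resonance set $\cR$ has empty interior.
\item[\rm(ii)] For every $m$ there are $C,M$ with $\|\varphi\|_{(m)}\leq C\|P\varphi\|_{(M)}$ for all $\varphi\in\cS(\RR^{d+n})$.
\item[\rm(iii)] $P$ is injective on $\cS(\RR^{d+n})$.
\item[\rm(iv)] $P$ is surjective on $\cS'(\RR^{d+n})$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). Call a semi-algebraic set $S\subset\RR^d$ {\it good} if for every $m$ there is an estimate
\[
|\varphi|_{\sigma,m}\leq C(\sigma)\|P\varphi\|_{(M)},\qquad\sigma\in S .
\]
By Proposition \ref{prop:global} it is enough to show that $\RR^d$ is good. Finite unions of good sets are good. By (S2) and induction on the dimension, it therefore suffices to show that every cell $\Sigma\subset\RR^d$ has a good subset whose complement in $\Sigma$ has lower dimension.

Apply Proposition \ref{prop:normal} to $H(\sigma+t\theta)$, where $(\sigma,\theta)\in\Sigma\times\RR^d$. Let $Y$ be one of the resulting open cells. We identify it with $\RR^e$ by a Nash diffeomorphism and write $\eta(y,t)=\sigma(y)+t\theta(y)$. With $U(y,t)=U_{g(y,t)}$ as in \eqref{eq:U2}, put
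\[
\widetilde P(y,t):=U(y,t)^{-1}P(\eta(y,t))\,U(y,t)=p\big(\eta(y,t),(H\circ g)^w\big).
\]

{\it Step 1: An estimate for formal series.} We show that for every $m$ there are $C,M$ such that
\begin{equation}\label{eq:formal}
\sum_{j\leq m}\|\psi_j\|_{(m)}\leq C\sum_{j\leq M}\|(\widetilde P\psi)_j\|_{(M)}
\end{equation}
for all formal series $\psi=\sum_jt^j\psi_j$ with $\psi_j\in\cS(\RR^e\times\RR^n)$.

Call $k,k'\in\NN_0^n$ equivalent if $E_k=E_{k'}$ on $\ft$. In each class pick a representative $k$ of minimal length, and let $\Pi_k$ be the orthogonal projection onto the closed span of the Hermite functions in that class. Then $\sum_k\Pi_k=1$ and
\begin{equation}\label{eq:Pi}
\|\Pi_kf\|_m\leq\jb k^{-N}\|f\|_{m+2N}\qquad\text{for all }m,N.
\end{equation}
If $h\in\fq$ commutes with $\ft$, then $h^w$ commutes with $\Pi_k$. Define
\[
r(k,y,t;s):=\begin{cases}p\big(\eta(y,t),E_k(A(y,t))\big)&\text{in case (I)},\\ p\big(\eta(y,t),E_k(A(y,t))+t^\gamma s\big)&\text{in case (II)}.\end{cases}
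\]
In case (I), where $r$ does not depend on $s$, let $B$ be the unstable Hamiltonian $x_1$. In both cases
\[
\Pi_k\widetilde P=\widetilde P\,\Pi_k=r\big(k,y,t;B(y,t)^w\big)\Pi_k .
\]
Expand $r=\sum_jt^jr_j(k,y;s)$. Each $r_j$ is a polynomial in $(k,s)$ with Nash coefficients.

For every $k\in\NN_0^n$ some $r_j(k,\cdot\,;\cdot)$ is not identically zero. Otherwise $r$ would vanish near $Y\times\{0\}$ by analyticity. The image under $\eta$ of any neighborhood of $Y\times\{0\}$ contains a non-empty open set, as one sees by varying $\theta$ with $\sigma$ and $t\neq0$ fixed. In case (I) this open set would lie in $\cR$, and in case (II) we would get $p=0$. Both are excluded.

Let $\delta(k)$ be the least such $j$. The real algebraic sets $\{k\in\RR^n:r_i(k,\cdot\,;\cdot)\equiv0\text{ for }i\leq j\}$ decrease with $j$, so they stabilize. Hence $\delta(k)$ takes only finitely many values. Write
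\[
r\big(k,y,t;B(y,t)^w\big)=t^{\delta(k)}\sum_{j\geq0}t^jR_{k,j}(y),\qquad R_{k,0}(y)=r_{\delta(k)}\big(k,y;B(y,0)^w\big).
\]
Proposition \ref{prop:unstable} applies to $R_{k,0}$. Since $\FF$ is Diophantine, Lemma \ref{lem:app}\,(2) bounds its constant $C(k)$ on the lattice, and we obtain
\[
\|u\|_{(m)}\leq C\jb k^M\|R_{k,0}u\|_{(M)} .
\]
Also $\|R_{k,j}u\|_{(m)}\leq C\jb k^M\|u\|_{(M)}$, with $C,M$ depending on $j,m$, because Nash functions on $\RR^e$ and their derivatives grow at most polynomially. From
\[
\Pi_k(\widetilde P\psi)_{j+\delta(k)}=R_{k,0}\Pi_k\psi_j+\sum_{i<j}R_{k,j-i}\Pi_k\psi_i
\]
we get by induction on $j$, for all $m$, estimates
\[
\|\Pi_k\psi_j\|_{(m)}\leq C\jb k^M\sum_{i\leq M}\|\Pi_k(\widetilde P\psi)_i\|_{(M)}
\]
with $C,M$ independent of $k$. Summing over $k$ with the help of \eqref{eq:Pi} proves \eqref{eq:formal}.

\medskip
{\it Step 2: Directional derivatives.} Let $y_0\in Y$, and let $\chi\in C_0^\infty(\RR^e)$ be equal to $1$ near $0$. We apply \eqref{eq:formal} to the Taylor series in $t$ of
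\[
\psi(y,t):=\chi(y-y_0)\,U(y,t)^{-1}\varphi(\eta(y,t)).
\]
Then $\widetilde P\psi=\chi(y-y_0)\,U^{-1}(P\varphi)(\eta(y,t))$. All derivatives of $\eta$ and $g$ at $t=0$ are Nash functions of $y$, so they grow at most polynomially. By \eqref{eq:U1} and \eqref{eq:U2}, the right hand side of \eqref{eq:formal} is at most $C\jb{y_0}^{M'}\|P\varphi\|_{(M')}$. Since $\varphi(\eta(y_0,t))=U(y_0,t)\psi(y_0,t)$, the same bounds yield
\begin{equation}\label{eq:directional}
\sum_{j\leq m}\big\|(\theta\cdot\nabla_\eta)^j\varphi(\sigma)\big\|_m\leq C(\sigma,\theta)\|P\varphi\|_{(M)},\qquad(\sigma,\theta)\in Y .
\end{equation}
Here $C(\sigma,\theta)$ is a constant times a power of $\jb{y_0}$, where $y_0$ is the coordinate of $(\sigma,\theta)$.

\medskip
{\it Step 3: Interpolation.} Estimate \eqref{eq:directional} holds on the union $Y^*$ of the finitely many open cells. Let $\Sigma^*$ be the projection of $Y^*$ to $\Sigma$. The set $(\Sigma\setminus\Sigma^*)\times\RR^d$ does not meet $Y^*$, so $\dim(\Sigma\setminus\Sigma^*)<\dim\Sigma$.

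For $\sigma\in\Sigma^*$ the fiber of $Y^*$ over $\sigma$ is a non-empty open subset of $\RR^d$. It therefore contains $\binom{m+d}{d}$ points $\theta_i(\sigma)$ at which interpolation by polynomials of degree at most $m$ is uniquely solvable. We choose them semi-algebraically in $\sigma$. By \eqref{eq:directional} we control the values at these points of the Taylor polynomial $\theta\mapsto\sum_{j\le m}(\theta\cdot\nabla_\eta)^j\varphi(\sigma)/j!$. Inverting the interpolation matrix, we control its coefficients with a semi-algebraic constant. Thus $\Sigma^*$ is good, and (ii) is proved.

\medskip
The implication (ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). The set $\cR$ is the union over $k\in\NN_0^n$ of the semi-algebraic sets
\[
\cR_k:=\big\{\eta:\ H(\eta)\circ g\in\fa\text{ and }p\big(\eta,E_k(H(\eta)\circ g)\big)=0\text{ for some }g\in\Gamma\big\}.
\]
If $\cR$ has interior points, then so does some $\cR_k$. By (S1) and (S2) we can choose $g=g(\eta)$ smoothly on a ball in $\cR_k$. If $\chi\neq0$ is a test function on this ball, then $\chi(\eta)U_{g(\eta)}e_k$ is a non-zero Schwartz function in the kernel of $P$.

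Finally, the formal adjoint $P^*=\overline p(\eta,H(\eta)^w)$ has the same resonance set as $P$. If (i) holds, then $P^*$ satisfies (ii), and the Hahn--Banach theorem gives (iv). If (iv) holds, then $P^*$ is injective on $\cS$, which gives (i).
\end{proof}

We return to the group $G$ and obtain the main result.

\begin{theorem}\label{th:main}
Let $G$ be a simply connected two-step nilpotent Lie group, and let $D=p(T,L)$ as in \eqref{eq:D} be defined over a Diophantine field. The following are equivalent:
\begin{itemize}
\item[\rm(a)] There is a $K\in\cS'(G)$ with $DK=\delta_0$.
\item[\rm(b)] $D\cS'(G)=\cS'(G)$.
\item[\rm(c)] $D$ is injective on $\cS(G)$.
\item[\rm(d)] The resonance set of $D$ has empty interior.
\end{itemize}
In this case $D$ maps $\cS(G)$ isomorphically onto a closed subspace of $\cS(G)$.
\end{theorem}
\begin{proof}
The equivalence of (b), (c), (d) and the last assertion are Theorem \ref{th:division} for the Hamiltonian \eqref{eq:H}. Clearly (b) implies (a). Assume (a), and let $\varphi\in\cS(G)$ satisfy $D^*\varphi=0$. Then $\overline{\varphi(0)}=K(\overline{D^*\varphi})=0$. The same holds for all left translates of $\varphi$, so $\varphi=0$. Hence $D^*$ satisfies (c), which gives (d).
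\end{proof}

\begin{remark}\label{rem:free}
The arithmetic hypothesis was used only in Step 1. For arbitrary real data, each of (a), (b), (c) still implies (d). Moreover, all four statements hold for arbitrary real data if $H(\eta)$ is unstable for every $\eta$, by Proposition \ref{prop:unstable} with $\FF=\RR$. When $r$ does not depend on $k$ and $s$, that proposition contains the theorem of H\"ormander and \L ojasiewicz.
\end{remark}

\section{Ultra-hyperbolic and related operators}\label{s:uh}

Consider $\Delta$ in \eqref{eq:Delta} and put $\tau:=\operatorname{diag}(\tau_1,\ldots,\tau_n)$. Let $\mathcal E$ be the set of $\eta$ for which $\tau\Omega(\eta)$ is diagonalizable over $\CC$ with spectrum in $i\RR\setminus\{0\}$. This matrix is skew-symmetric with respect to the form $\tau$. For $\eta\in\mathcal E$, the space $\RR^n$ is therefore a $\tau$-orthogonal sum of $n/2$ invariant definite planes. Let $\epsilon_j(\eta)=\pm1$ be the sign of $\tau$ on the $j$-th plane, and let $\pm i\mu_j(\eta)$, with $\mu_j(\eta)>0$, be the eigenvalues there.

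\begin{corollary}\label{cor:uh}
Let $\alpha$ be a complex polynomial, and let $\Delta+\alpha(T)$ be defined over a Diophantine field. This operator has a tempered fundamental solution and is surjective on $\cS'(G)$, unless there is a non-empty open set $\mathcal O\subset\RR^d$, contained in $\mathcal E$, such that for each $\eta\in\mathcal O$ the equation
\begin{equation}\label{eq:resonance}
\sum_{j=1}^{n/2}\epsilon_j(\eta)\mu_j(\eta)(2k_j+1)=\alpha(\eta)
\end{equation}
has a solution $k\in\NN_0^{n/2}$. In the exceptional case it has no tempered fundamental solution.
\end{corollary}
\begin{proof}
For $L=-\Delta$ we have $H=\pi^T\tau\pi$ and $\{\pi_j,\pi_k\}=\Omega(\eta)_{jk}$. The Hamilton equations give $\dot x=2\tau\pi$ and $\ddot x=-2\tau\Omega(\eta)\dot x$. All solutions are bounded if and only if $\eta\in\mathcal E$. In that case the splitting into planes shows that $H(\eta)$ is conjugate under $\Gamma$ to $\sum_{j\leq n/2}\epsilon_j\mu_j(x_j^2+\xi_j^2)$. So $\cR$ is described by \eqref{eq:resonance}, and Theorem \ref{th:main} applies.
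\end{proof}

\begin{example}
On a pseudo $H$-type group $G_{r,s}$ with $s>0$, the form $\tau$ is neutral and $(\tau\Omega(\eta))^2=-\langle\eta,\eta\rangle_{r,s}I$ in our normalization, see \cite[Section 3]{BFM}. If $r>0$, then $k=0$ solves \eqref{eq:resonance} with $\alpha=0$ on the open cone $\langle\eta,\eta\rangle_{r,s}>0$. If $r=0$, then $H(\eta)$ is hyperbolic for $\eta\neq0$, and nilpotent and non-constant for $\eta=0$. By Remark \ref{rem:free} we recover the result of \cite{BFM} that $\Delta_{r,s}$ has a tempered fundamental solution if and only if $r=0$. In addition, $p(T,\Delta_{0,s})$ is surjective on $\cS'$ for every $p\neq0$.
\end{example}

For several classical operators there is no exceptional case.

\begin{corollary}
Assume that all data are defined over a Diophantine field. The following operators are surjective on $\cS'$, and in particular have tempered fundamental solutions:
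\begin{itemize}
\item[(1)] $\partial_t+L$, $i\partial_t-L$ and $\partial_t^2+L$ on $\RR\times G$, for every $L$ as in \eqref{eq:D};
\item[(2)] $\Delta+\zeta$, for $\zeta\in\CC\setminus\{0\}$;
\item[(3)] $\Box+\zeta$, for $\zeta\in\CC$, where $\Box$ is the Laplace--Beltrami operator of a left-invariant pseudo-Riemannian metric on $G$ of any signature.
\end{itemize}
\end{corollary}
\begin{proof}
In (1) we add $\partial_t$ to $Z$. The eigenvalues of $H(\eta)^w$ form a countable set, so $\cR$ meets every line in the new coordinate direction in a countable set.

Let $H_0(\eta)=\pi^Tg_{11}\pi$ with a constant symmetric matrix $g_{11}$. For $\rho>0$ the symplectic map $(x,\xi)\mapsto(\rho^{-1/2}x,\rho^{1/2}\xi)$ carries $H_0(\rho\eta)$ to $\rho H_0(\eta)$. In (2), the condition $\rho\eta\in\cR$ therefore requires $\rho E=\zeta$ for an eigenvalue $E$ of $H(\eta)^w$. So $\cR$ meets each ray in a countable set.

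In (3), since $G$ is unimodular, $L=-\Box$ has the Hamiltonian
\[
H=\pi^Tg_{11}\pi+2\pi^Tg_{12}\eta+\eta^Tg_{22}\eta,
\]
where the $g_{jk}$ are the blocks of the dual metric. A Hamiltonian of compact type has a critical point, which forces $g_{12}\eta$ to lie in the range of $g_{11}$. If $\cR$ had interior points, we would get $g_{12}=g_{11}S$ for some matrix $S$. Completing the square and translating $\xi$ then conjugates $H(\eta)$ to $H_0(\eta)+c(\eta)$. Here $c$ is a quadratic form, which is non-degenerate because the metric is. If $c(\eta)\neq0$, only countably many $\rho$ satisfy one of the equations $\rho E+\rho^2c(\eta)=\zeta$, with $E$ an eigenvalue of $H_0(\eta)^w$. This contradicts the existence of interior points.
\end{proof}

\section{On local solvability and the arithmetic hypothesis}\label{s:local}

We call $D$ {\it locally solvable} if there is a neighborhood of $0$ on which $Du=f$ has a distribution solution for every test function $f$. Let $d_t(x,z):=(tx,t^2z)$ and $Q:=n+2d$. The operator $D$ is {\it homogeneous of degree $\nu$} if $D(\varphi\circ d_t)=t^\nu(D\varphi)\circ d_t$ for $t>0$.

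We use the following criterion of Corwin and Rothschild \cite{CR}, which is also a special case of M\"uller's criterion \cite{Mu1}: if a homogeneous left-invariant operator is locally solvable, then its transpose is injective on $\cS(G)$.

\begin{theorem}\label{th:local}
In Theorem \ref{th:main} assume that $D$ is homogeneous of degree $\nu$. Then {\rm(a)--(d)} are equivalent to the local solvability of $D$. If $\nu<Q$, they are also equivalent to the existence of a tempered fundamental solution which is homogeneous of degree $\nu-Q$.
\end{theorem}
\begin{proof}
If $DK=\delta_0$, then $D(f*K)=f$ for all test functions $f$. Conversely, local solvability implies that $D^*$ is injective on $\cS(G)$, which gives (d).

To make $K$ homogeneous we average it by means of Calder\'on's reproducing formula. Choose $\psi\in\cS(G)$ whose Euclidean Fourier transform is non-negative and has compact support away from $0$, normalized so that
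\[
\int_0^\infty\int_G\psi(y)\varphi(d_ty)\,\dd y\,\frac{\dd t}t=\varphi(0),\qquad\varphi\in\cS(G).
\]
Define
\[
\varphi_t(w):=\int_G\psi(y)\varphi\big(d_t(yw)\big)\,\dd y,\qquad K_0(\varphi):=\int_0^\infty t^\nu K(\varphi_t)\,\frac{\dd t}t .
\]
All moments of $\psi$ vanish. Taylor expansion in $t$ therefore shows that $w\mapsto\int\psi(y)\varphi((d_ty)w)\,\dd y$ is $O(t^N)$ in $\cS(G)$ as $t\to0$, for every $N$. Composition with $d_t$ costs only a power of $t$ in each seminorm, so the same holds for $\varphi_t$. For $t\geq1$ the formula
\[
\varphi_t(w)=t^{-Q}\int_G\psi\big((d_{1/t}y)w^{-1}\big)\varphi(y)\,\dd y
\]
shows that $\varphi_t=O(t^{-Q})$ in $\cS(G)$. These bounds involve only Schwartz seminorms of $\varphi$, so $K_0\in\cS'(G)$ if $\nu<Q$.

The transpose $D'$ of $D$ satisfies $t^\nu(D'\varphi)_t=D'(\varphi_t)$. Hence $K_0(D'\varphi)=\int_0^\infty\varphi_t(0)\,\dd t/t=\varphi(0)$. Finally $(\varphi\circ d_\rho)_t=\varphi_{\rho t}$ gives $K_0(\varphi\circ d_\rho)=\rho^{-\nu}K_0(\varphi)$.
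\end{proof}

That a locally solvable homogeneous operator may lack a tempered fundamental solution was discovered by D.~M\"uller \cite{Mu2}. We show that this phenomenon occurs over every field which we have excluded.

\begin{theorem}\label{th:sharp}
Let $\FF\subset\RR$ be a field which is not Diophantine. Then there is an ultra-hyperbolic operator \eqref{eq:Delta}, defined over $\FF$, which is locally solvable and injective on $\cS(G)$ but has no tempered fundamental solution.
\end{theorem}
\begin{proof}
There are positive $\theta_1,\ldots,\theta_N\in\FF$ and vectors $l^{(\nu)}\in\ZZ^N$, $\nu\in\NN$, with
\[
0<\varepsilon_\nu:=\theta\cdot l^{(\nu)}<(2+|l^{(\nu)}|)^{-\nu}.
\]
Put $\theta_{N+j}:=\theta_j$. Let $V$ have the basis $W$, $X_j$, $Y_j$ $(1\leq j\leq2N)$, let $d=1$, and let the only non-zero brackets be $[X_j,Y_j]=\theta_jZ_1$. With $W=\partial_w$ consider
\[
\Delta=\partial_w^2+\Delta_0,\qquad\Delta_0:=\sum_{j\leq N}(X_j^2+Y_j^2)-\sum_{j>N}(X_j^2+Y_j^2).
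\]

The operator $J:=w\partial_w+\frac12$ is skew-symmetric and $[\Delta,J]=2\partial_w^2$. Hence
\[
\operatorname{Re}(\Delta\varphi,J\varphi)=-\|\partial_w\varphi\|_{L^2}^2,
\]
and $\Delta$ is injective on $\cS(G)$. If $\varphi$ is supported in $\{|w|<1\}$, this identity and Poincar\'e's inequality give $\|\varphi\|_{L^2}\leq C\|\Delta\varphi\|_{L^2}$. By duality $\Delta$ is locally solvable.

Suppose that $\Delta$ has a tempered fundamental solution. Then $|\varphi(0)|$ is bounded by a Schwartz seminorm of $\Delta\varphi$. By left translation the same holds for $\sup_{y\in G}\jb y^{-M}|\varphi(y)|$, with some $M$. Thus there is a Schwartz seminorm $\|\cdot\|_*$ with
\begin{equation}\label{eq:contra}
|(\varphi,\Delta\varphi)|\leq\|\Delta\varphi\|_*^2,\qquad\varphi\in\cS(G).
\end{equation}

Take the unitary Fourier transform $(w,z)\mapsto(\omega,\eta)$. For $\eta>0$ the Hamiltonian of $-\Delta_0$ is conjugate, by a smooth $g(\eta)$, to $\eta\sum_{j\le2N}\pm\theta_j(x_j^2+\xi_j^2)$, with the plus sign for $j\leq N$. Choose a multi-index $k^{(\nu)}$ with $k^{(\nu)}_j-k^{(\nu)}_{N+j}=l^{(\nu)}_j$ for $j\le N$ and $|k^{(\nu)}|=|l^{(\nu)}|$. Then $f_\nu(\eta):=U_{g(\eta)}e_{k^{(\nu)}}$ is a unit eigenvector with eigenvalue $2\eta\varepsilon_\nu$. Fix a real $\chi\in C_0^\infty(\RR\times(0,\infty))$ equal to $1$ near $(0,1)$, and define $\varphi_\nu\in\cS(G)$ by
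\[
\widehat{\varphi_\nu}(\omega,\eta):=\frac{\chi(\omega,\eta)}{\omega^2+2\eta\varepsilon_\nu}\,f_\nu(\eta).
\]
The transform of $-\Delta\varphi_\nu$ is $\chi f_\nu$. By \eqref{eq:U1} and \eqref{eq:U2}, $\|\Delta\varphi_\nu\|_*$ is bounded by a fixed power of $2+|l^{(\nu)}|$. On the other hand,
\[
|(\varphi_\nu,\Delta\varphi_\nu)|=\iint\frac{\chi^2\,\dd\omega\,\dd\eta}{\omega^2+2\eta\varepsilon_\nu}\geq c\,\varepsilon_\nu^{-1/2}\geq c\,(2+|l^{(\nu)}|)^{\nu/2}.
\]
For large $\nu$ this contradicts \eqref{eq:contra}.
\end{proof}

\section{Appendix}

A set is {\it semi-algebraic over $\FF$} if it is a finite Boolean combination of sets $\{f>0\}$, where $f$ is a polynomial with coefficients in $\FF$. A map is semi-algebraic if its graph is, and it is {\it Nash} if in addition it is real analytic. We identify $\CC$ with $\RR^2$. A {\it cell} is a semi-algebraic analytic submanifold which is Nash diffeomorphic to some $\RR^e$. We use the following facts, see \cite[Chapters 2, 5, 8, 9]{BCR} and \cite[Chapter 6]{vdD}.

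\begin{itemize}
\item[(S1)] Sets defined from semi-algebraic sets by first order formulas are semi-algebraic. A semi-algebraic family of non-empty sets has a semi-algebraic choice function.
\item[(S2)] Given finitely many semi-algebraic functions on a semi-algebraic set $S$, there is a finite partition of $S$ into cells on which they are Nash. If $S\neq\emptyset$, its frontier $\overline S\setminus S$ has smaller dimension than $S$.
\item[(S3)] The ring of Nash functions on $\RR^e$ (over $\RR$) is Noetherian.
\end{itemize}
To obtain (S1) and (S2) over $\FF$, one applies them over the real closure of $\FF$ in $\RR$, whose points are semi-algebraic over $\FF$, and extends scalars.

\begin{lemma}\label{lem:app}
With the notation above:
\begin{itemize}
\item[(1)] Let $f(\kappa,s)$ be semi-algebraic on $\mathcal K\times[1,\infty)$ and, for each $\kappa$, bounded on bounded intervals. Then $|f(\kappa,s)|\leq C(\kappa)s^N$ with $N$ independent of $\kappa$.
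\item[(2)] Let $\FF$ be Diophantine and let $f$ be a semi-algebraic function over $\FF$ on $S\subset\RR^n$. Then $|f(k)|\leq C\jb k^N$ for all $k\in S\cap\ZZ^n$.
\item[(3)] In a finite-dimensional space of Nash functions on $\RR^e$, the orders of vanishing of the non-zero elements are bounded uniformly on $\RR^e$.
\end{itemize}
\end{lemma}
\begin{proof}
The graph $u=f(v)$ of a semi-algebraic function is described by the signs of finitely many polynomials $q_i(v,u)$ over $\FF$. For each $v$, one of the $q_i(v,\cdot)$ is not the zero polynomial and vanishes at $f(v)$; otherwise all signs would be constant for $u$ near $f(v)$. By Cauchy's bound for roots,
\[
|f(v)|\leq1+\max\big\{|a(v)/b(v)|:\ a,b\in\mathcal P,\ b(v)\neq0\big\},
\]
where $\mathcal P$ is the finite set of coefficients of the $q_i$ as polynomials in $u$.

In (1), each $b(\kappa,\cdot)$ is either zero or bounded away from zero for large $s$. Let $N$ be the largest degree in $\mathcal P$. Then $C(\kappa):=\sup_ss^{-N}|f(\kappa,s)|$ is finite, and it is semi-algebraic by (S1).

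In (2), $b(k)$ is a linear combination of finitely many fixed elements of $\FF$, with integer coefficients of polynomial size in $k$. If it is non-zero, Definition \ref{def:dioph} gives $|b(k)|\geq c\jb k^{-N}$.

For (3) we may assume that the functions are real. Let $S_j$ be the set of points at which some non-zero element has vanishing $j$-jet. It is the common zero set of the minors of full size of the matrix of $j$-jets of a basis, and these minors are Nash functions. By (S3) the decreasing sequence $S_j$ stabilizes. Its intersection is empty, because the space is finite-dimensional and its elements are analytic. Hence $S_j=\emptyset$ for some $j$.
\end{proof}

\end{document}
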